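\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\FF{\mathbb F}
\def\KK{\mathbb K}

\newtheorem*{theo}{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem{lemm}{Lemma}

\begin{document}

\title[Generic singularities and rank one complexes]{Generic singularities of Schubert varieties and rank one complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Manivel and Cortez on the generic
singularities of Schubert varieties of type A. Its three cases come from a
single computation: the transversal is a variety of complexes whose maps have
rank at most one.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $\KK$, of any characteristic. Write $\FF_n$
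for the variety of complete flags in $\KK^n$, and
$V_q=\langle e_1,\ldots,e_q\rangle$ for the members of the standard flag. We
identify $w\in\cS_n$ with the matrix sending $e_i$ to $e_{w(i)}$. The orbit
$\Omega_w$ of $wV_\bullet$ under the upper triangular matrices is an affine
space, whose dimension $\ell(w)$ is the number of inversions of $w$. Its
closure is the Schubert variety
$$X_w=\{W_\bullet\in\FF_n:\ \dim(W_p\cap V_q)\ge r_w(p,q)\ \text{for all }p,q\},$$
where $r_w(p,q)$ counts the $i\le p$ with $w(i)\le q$.

The components of the singular locus of $X_w$ were found in
\cite{bw,co2,klr,m1}. The singularity along each of them was determined by
Manivel \cite{m2} and by Cortez \cite{co2}, after the special cases treated in
\cite{bp,co1}. Manivel first proves that many coordinates vanish on a
transversal. Then, for each of three types of components, he extracts equations
from well chosen incidence conditions, and checks that they define an
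irreducible variety of the right dimension. The proof below treats the three
types at once. It needs neither the vanishing lemma, nor the irreducibility or
the dimensions of the three cones.

The starting point is that the three types follow one rule. Let
$a=(a_1,\ldots,a_s)$ be positive integers with sum $N$, such that $a_k\ge2$ for
$1<k<s$. Cut $\{1,\ldots,N\}$ into consecutive blocks $A_1,\ldots,A_s$ of these
sizes, and define two involutions $\tau,\sigma\in\cS_N$:
\begin{itemize}
\item $\tau$ reverses each block;
\item $\sigma$ exchanges the first element of $A_k$ with the last element of
$A_{k+1}$, for every $k<s$, and reverses what remains of each block.
\end{itemize}
We say that $v,w\in\cS_n$ form a \emph{minimal configuration of shape $a$} if
there is a set $I$ of $N$ positions such that
\begin{itemize}
\item[(a)] $v$ and $w$ agree outside $I$, and their values on $I$ are in the
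same relative order as those of $\tau$ and $\sigma$, respectively;
\item[(b)] $r_v(i,w(i))=r_w(i,w(i))$ for every $i\notin I$.
\end{itemize}
Condition (b) is the usual minimality condition: the region where $r_v$
exceeds $r_w$ contains no point $(i,w(i))$ foreign to the configuration. The
three types drawn in \cite{m2} are the following (see also
\cite[Theorem 6.1]{wy}). The bars separate the blocks, and the dots stand for
decreasing runs, which may be empty.
$$
\begin{array}{lll}
\text{Type} & \text{Shape } a & \text{Permutation }\sigma\\[3pt]
4231 & (l+1,m+1) & (N,\,l+1,\ldots,2\mid N-1,\ldots,l+2,\,1)\\[2pt]
34{*}12 & (1,l+2,1) & (N-1\mid N,\,N-2,\ldots,3,\,1\mid 2)\\[2pt]
34\emptyset12 & (l+1,2,m+1) & (l+3,\,l+1,\ldots,2\mid N,1\mid N-1,\ldots,l+4,\,l+2)
\end{array}
$$
Here $l,m\ge1$ in the first type, and $l,m\ge0$ in the other two. The
varieties $X_v$ arising from these three types are exactly the components of
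the singular locus of $X_w$. This classification gives the theorem its meaning,
but is not used in the proof.

Let $E_k\subset\KK^N$ be spanned by the $e_i$ with $i\in A_k$, and consider the
variety of complexes
$$\cC(a)=\{E_1\xrightarrow{x_1}E_2\xrightarrow{x_2}\cdots
\xrightarrow{x_{s-1}}E_s:\ x_{k+1}x_k=0,\ \operatorname{rank}x_k\le1\}.$$

\begin{theo}
Suppose that $v,w$ form a minimal configuration of shape $a$. Then $\Omega_v$
is contained in an affine open subset $\cO_v$ of $\FF_n$ such that
$$\cO_v\cap X_w\simeq\Omega_v\times\cC(a).$$
For the components of the singular locus of types $4231$, $34{*}12$ and
$34\emptyset12$, the factor $\cC(a)$ is, respectively,
\begin{enumerate}
\item the cone of $(l+1)\times(m+1)$ matrices of rank at most one;
\item a nondegenerate quadratic cone of dimension $2l+3$;
\item the cone of $2\times(l+m+2)$ matrices of rank at most one.
\end{enumerate}
\end{theo}

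As observed in \cite{m2}, one can take $\KK=\mathbb C$ and apply the
computations of \cite[3.3]{bp} to these cones. This recovers the following
formulas, which were proved combinatorially in \cite{bw}.

\begin{coro}
In the three cases, the Kazhdan--Lusztig polynomial $P_{v,w}(q)$ equals
$1+q+\cdots+q^{\min(l,m)}$, $1+q^{l+1}$ and $1+q$, respectively.
\end{coro}

The proof consists of two lemmas, both with precedents. Lemma \ref{model} is in
substance an instance of the link between varieties of complexes and Schubert
varieties due to Musili and Seshadri \cite{ms} and Zelevinsky \cite{ze}; see
also \cite{lm}. Its first step is an easy case of Fulton's reduction to the
essential set \cite{fu}. Lemma \ref{reduction} is a case of the interval
pattern isomorphism of Woo and Yong \cite[Theorem 4.2]{wy}, and the idea of
proving it by comparing dimensions is Woo's \cite{wo}. Cortez's configurations
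I and II in \cite{co2} are our shapes with two and three blocks. What we add is
the uniform treatment, in which all the equations are read off from a unipotent
matrix and its inverse. Both lemmas are proved in full.

\section{Proof of the theorem}

Like the earlier proofs, ours uses the transversal of Kazhdan and Lusztig. Let
$U$ and $U^-$ be the groups of upper and lower unitriangular matrices, and put
$$\cO_v=vU^-V_\bullet,\qquad \cM_v=vU^-\cap U^-v,\qquad
\cN_{v,w}=\{g\in\cM_v:\ gV_\bullet\in X_w\}.$$
A matrix of $\cM_v$ has the $1$'s of $v$, zeros above and to the right of each
of them, and arbitrary entries elsewhere. The group $H=vU^-v^{-1}$ is the
product, as a variety, of $H\cap U$ and $H\cap U^-$. Its orbit map at
$vV_\bullet$ identifies $H$ with the affine open set $\cO_v$, and $H\cap U$
with $\Omega_v$. Since $(H\cap U^-)v=\cM_v$ and $X_w$ is stable under $U$, we
get the standard decomposition \cite[Lemma A.4]{kl}
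\begin{equation}\label{product}
\cO_v\cap X_w\simeq\Omega_v\times\cN_{v,w}.
\end{equation}
The left side is open in $X_w$. So $\cN_{v,w}$, when it is not empty, is
irreducible of dimension $\ell(w)-\ell(v)$.

We first compute the transversal of the pair $\tau,\sigma$. A complex in
$\cC(a)$ is regarded as an endomorphism $x$ of
$\KK^N=E_1\oplus\cdots\oplus E_s$, equal to zero on $E_s$.

\begin{lemm}\label{model}
$\cN_{\tau,\sigma}=\{(1+x)\tau:\ x\in\cC(a)\}$.
\end{lemm}

\begin{proof}
Put $d_k=a_1+\cdots+a_k$ and $F_k=V_{d_k}$. Since $\sigma$ decreases on each
block, as $p$ goes from $d_{k-1}$ to $d_k$ the number $r_\sigma(p,q)$ first
stays constant and then grows by $1$ at each step. As $\dim(W_p\cap V_q)$ grows
by $0$ or $1$ at each step, the incidence conditions at the two ends imply
those in between. The same holds for $q$, because $\sigma=\sigma^{-1}$. Thus
only the conditions at the points $(d_k,d_h)$ matter.

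For $k<s$, the involution $\sigma$ sends exactly one element of
$A_1\cup\cdots\cup A_k$ out of this set, and sends it into $A_{k+1}$. Hence
$r_\sigma(d_k,d_k)=d_k-1$, and $r_\sigma(d_k,d_h)=r_\sigma(d_h,d_k)=d_k$ for
$h>k$. So $X_\sigma$ is defined by
$$W_{d_k}\subset F_{k+1},\qquad F_k\subset W_{d_{k+1}},\qquad
\dim(W_{d_k}\cap F_k)\ge d_k-1\qquad(1\le k<s).$$

Since $\tau$ reverses each block, $\cM_\tau$ consists of the matrices $g\tau$
with $g=1+x$ and $x$ strictly block lower triangular. The flag of $g\tau$ has
$W_{d_k}=gF_k$, and the three conditions become
$$gF_k\subset F_{k+1},\qquad g^{-1}F_k\subset F_{k+1},\qquad
\dim\,(gF_k+F_k)/F_k\le1.$$
The first says that $x$ sends each $E_k$ into $E_{k+1}$, by a map $x_k$. Then
$x^jE_k\subset E_{k+j}$ and $g^{-1}=1-x+x^2-\cdots$, so the second says that
$x^2=0$. The third says that $x_k$ has rank at most one.
\end{proof}

\begin{lemm}\label{reduction}
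If $v,w$ form a minimal configuration of shape $a$, then
$\cN_{v,w}\simeq\cN_{\tau,\sigma}$.
\end{lemm}

\begin{proof}
For $g\in GL_N$, let $\hat g$ be the matrix $w$ with its submatrix on the rows
$w(I)$ and the columns $I$ replaced by $g$. By (a) we have $\hat\sigma=w$ and
$\hat\tau=v$, and $g\mapsto\hat g$ embeds $\cM_\tau$ in $\cM_v$ as an affine
subspace. If $I$ has $p'$ elements $\le p$ and $w(I)$ has $q'$ elements
$\le q$, then
$$\dim(\hat gV_p\cap V_q)=\dim(gV_{p'}\cap V_{q'})
+\#\{i\notin I:\ i\le p,\ w(i)\le q\}.$$
Comparing with the case $g=\sigma$, we see that $gV_\bullet\in X_\sigma$
implies $\hat gV_\bullet\in X_w$. So $\cN_{\tau,\sigma}$, which is not empty by
Lemma \ref{model}, embeds as a closed subvariety of the irreducible variety
$\cN_{v,w}$. It remains to see that their dimensions $\ell(\sigma)-\ell(\tau)$
and $\ell(w)-\ell(v)$ are equal.

In any permutation $u$, the position $i$ belongs to $i+u(i)-2r_u(i,u(i))$
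inversions. By (b), each $i\notin I$ therefore belongs to equally many
inversions of $v$ and of $w$. The inversions with both positions outside $I$
are the same for $v$ and $w$, so those with exactly one position outside $I$
are equally numerous. The inversions inside $I$ number $\ell(\tau)$ and
$\ell(\sigma)$, whence $\ell(w)-\ell(v)=\ell(\sigma)-\ell(\tau)$.
\end{proof}

Together with \eqref{product}, the two lemmas give
$\cO_v\cap X_w\simeq\Omega_v\times\cC(a)$. We finish by writing out $\cC(a)$
for the three types.

\medskip\noindent{\em First case}: $a=(l+1,m+1)$. There is a single map $x_1$.
Its transpose is an arbitrary $(l+1)\times(m+1)$ matrix of rank at most one.

\medskip\noindent{\em Second case}: $a=(1,l+2,1)$. Here $x_1$ is a column and
$x_2$ a row, both of length $l+2$. The only condition is $x_2x_1=0$, a
nondegenerate quadratic equation in $2l+4$ variables.

\medskip\noindent{\em Third case}: $a=(l+1,2,m+1)$. As in \cite{m2}, turn each
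row $(z,z')$ of $x_2$ into the column $\binom{-z'}{z}$, and append these
columns to $x_1$. The $2\times2$ minors of the resulting $2\times(l+m+2)$
matrix are the minors of $x_1$, the minors of $x_2$, and the entries of
$x_2x_1$. So this matrix has rank at most one exactly when $x\in\cC(a)$. \qed

\end{document}
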